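\documentclass[12pt,twoside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\dbar}{\overline\partial}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A first order approach to monotonicity]{A first order approach to the Nguyen--Wang monotonicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the monotonicity theorem of Nguyen and Wang for minimal $L^2$-norms, with arbitrary singular weights on any quasi-complete K\"ahler manifold. One application of H\"ormander's estimate to the minimal section gives the sharp bound for the first derivative of its norm. Neither Berndtsson's convexity theorem nor the Jet selection theorem is used. The required form of H\"ormander's estimate is proved in full.
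\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a monotonicity property that lies behind the sharp forms of the Ohsawa--Takegoshi theorem \cite{OT} and the strong openness theorem \cite{GZ2}. The sharp extension theorem is due to B\l ocki \cite{Bl} and Guan--Zhou \cite{GZ1}, and the sharp openness estimate to Guan \cite{Gu}. Berndtsson--Lempert \cite{BL} traced the sharp extension constant to the monotonicity of a family of minimal norms, which they deduced from Berndtsson's convexity theorem \cite{B1}. Berndtsson \cite{B3} treated compact K\"ahler manifolds in the same spirit. Nguyen and Wang \cite{NW} then obtained a monotonicity theorem on all quasi-complete K\"ahler manifolds (Theorem A below), and derived both sharp estimates from it.

Their proof, completed in Nguyen's thesis \cite{Ng}, is the only one we know in this generality, and it is of second order. It shows that the Bergman projection depends smoothly on the parameter, that a Hilbert bundle and its quotients are positively curved, and hence that the dual norms are log-convex. A separate $\dbar$-construction, the Jet selection theorem, bounds these norms at $-\infty$ and so turns convexity into monotonicity. Both halves rest on $L^2$-estimates for singular weights and on Demailly's approximation theory.

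We estimate the first derivative directly, at one value of the parameter at a time. After multiplication by an explicit function, the minimal section becomes orthogonal to \emph{all} holomorphic sections that are square integrable for an explicit new weight. So H\"ormander's estimate \cite{Ho} applies to it. One term is common to the two sides of the estimate, and what remains after cancelling it is exactly the desired differential inequality.

The ingredients have a history. Preserving orthogonality under a change of weight is a device of Berndtsson--Charpentier \cite{BC}, applied to extension by Chen \cite{C1} and B\l ocki \cite{Bl}. The work closest in method is Chen's recent note \cite{C2}. It proves sharp extension from a hyperplane in a pseudoconvex domain by using this device and H\"ormander's estimate to lower the exponent of the weight $(1-|z_n|^2)^k$ step by step. Those steps use the holomorphic function $z_n$, which has no counterpart in Theorem A. First order inequalities for minimal integrals over sublevel sets appear in Guan \cite{Gu} and, for quasi-plurisubharmonic functions, in Xu--Zhou \cite{XZ}; there they come from twisted estimates and a system of ODEs. A direct form of the second order argument on Stein manifolds is given in \cite[Lemma 4.1]{LXZ}, following \cite{LMNZ}.

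Section 2 states the H\"ormander estimate that we need and the main theorem. Section 3 deduces the main theorem from the estimate. Section 4 proves the estimate from the Bochner--Kodaira--Nakano inequality for compactly supported forms and a known regularization lemma. For completeness, section 5 gives an elementary proof of that lemma.

\section{A H\"ormander estimate and the main theorem}

\subsection{Quasi-complete K\"ahler manifolds and the H\"ormander estimate}

The following notion is taken from \cite[Definition 2.1]{NW} and originates in \cite{CWW}.

\begin{definition}\label{de:qck}
A K\"ahler manifold $(X,\omega)$ is \emph{quasi-complete} (qck) if it is an increasing union of open sets $X_j$, carrying K\"ahler forms $\omega_j\geq\omega$ and functions $\chi_j\in C_0^\infty(X_j,[0,1])$, such that $\sup|\dbar\chi_j|_{\omega_j}\to0$ and, on each compact subset of $X$, we have $\omega_j\to\omega$ uniformly and $\chi_j=1$ for large $j$.
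\end{definition}

Throughout, $X$ is an $n$-dimensional qck manifold and $(L,e^{-\phi})$ is a pseudoeffective line bundle on $X$, which means that the local weights $\phi$ are plurisubharmonic (psh). We fix a constant $\lambda>0$ and a function $G\leq0$ for which $\phi+\lambda G$ is psh. As usual, psh functions are locally integrable, so $G$ is finite almost everywhere. For a section $u$ of $K_X+L$, a weight $\Psi$ on $L$ and $t\in\R$, write
$$
|u|^2:=i^{n^2}u\wedge\bar u,\qquad
\|u\|_\Psi^2:=\int_X|u|^2e^{-\Psi},\qquad
\|u\|_t^2:=\int_X|u|^2e^{-\phi-\lambda\max\{G-t,0\}}.
$$
Let $H_0$ be the Hilbert space of holomorphic sections with $\|u\|_\phi<\infty$. Since $G\leq0$, every $\|\cdot\|_t$ is equivalent to $\|\cdot\|_\phi$.

Given $t\in\R$ and $0<\alpha<\lambda$, define three functions on $\R$ by
\begin{equation}\label{eq:def}
c(s):=e^{-\lambda\max\{s-t,0\}},\qquad
e^{-\psi(s)}:=e^{-\alpha s}\int_s^\infty e^{\alpha x}c(x)\,dx,\qquad
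h:=c\,e^{\psi}.
\end{equation}
Evaluating the integral, we find
$$
\frac1{h(s)}=\frac{\lambda}{\alpha(\lambda-\alpha)}\,e^{\alpha\max\{t-s,0\}}-\frac1\alpha .
$$
Thus $h$ is increasing, with $0<h\leq\lambda-\alpha$. Logarithmic differentiation of \eqref{eq:def} gives
\begin{equation}\label{eq:ode}
\psi'=\alpha+h,\qquad
\psi''=h'=h\cdot\big(h+\alpha-\lambda\mathbf 1_{(t,\infty)}\big).
\end{equation}
At $s=t$ we let $\psi''$ denote the left derivative of $\psi'$. Then \eqref{eq:ode} holds everywhere, and $\psi''$ is bounded and upper semicontinuous. In particular $\psi$ is convex and $C^1$, and
\begin{equation}\label{eq:bounds}
\alpha\leq\psi'\leq\lambda,\qquad h^2e^{-\psi}\leq\lambda,\qquad \psi''e^{-\psi}\leq\lambda .
\end{equation}

\begin{theorem}[H\"ormander estimate]\label{th:H}
Let $F\in H_0$, and put $\Phi:=\phi+\psi(G)$ and $f:=h(G)F$. There is a holomorphic section $g$ of $K_X+L$ with
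\begin{equation}\label{eq:H}
\|f-g\|_\Phi^2\leq M:=\int_X\psi''(G)\,|F|^2e^{-\Phi}.
\end{equation}
\end{theorem}

\noindent\textbf{Remark.} \emph{Both $\|f\|_\Phi$ and $M$ are finite by \eqref{eq:bounds}. For smooth $\phi$ and $G$ we have
$$
\dbar f=\psi''(G)\,\dbar G\wedge F,\qquad i\partial\dbar\Phi\geq\psi''(G)\,i\partial G\wedge\dbar G,
$$
so on a pseudoconvex domain \eqref{eq:H} is just the classical estimate for the equation $\dbar u=\dbar f$. Section 4 is needed only to allow singular weights and qck manifolds.}

\subsection{The main theorem}

Let $\mathcal I(\Psi)$ denote the sheaf of holomorphic germs that are locally square integrable against $e^{-\Psi}$.

\medskip
\noindent\textbf{Theorem A (Nguyen--Wang \cite{NW}).} \emph{Let $X$, $(L,e^{-\phi})$, $G$ and $\lambda$ be as above. For $F\in H_0$ and $0\leq\alpha<\lambda$, put
$$
A(t):=\inf\left\{\|\tilde F\|_t^2:\ \tilde F-F\in H^0(X,\mathcal O(K_X+L)\otimes\mathcal I(\phi+\alpha G))\right\}.
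$$
Then $e^{-\alpha t}A(t)$ is a non-increasing function of $t\in\R$.}
\medskip

The sharp strong openness and extension theorems of \cite{NW} are short consequences of Theorem A; see section 2.2 of that paper.

\section{First order approach and proof of the main theorem}

Here we take Theorem \ref{th:H} for granted.

\begin{proof}[Proof of Theorem A]
If $\alpha=0$, then $\tilde F=0$ is admissible and $A\equiv0$. Assume $\alpha>0$, and let $S$ be the closure in $H_0$ of
$$
H_0\cap H^0(X,\mathcal O(K_X+L)\otimes\mathcal I(\phi+\alpha G)).
$$
Since the norms are equivalent, $A(t)$ is the minimum of $\|\cdot\|_t^2$ on $F+S$ for every $t$. Now fix $t$. Replacing $F$ by the minimizer does not change $F+S$, so we may assume that $F$ is orthogonal to $S$ with respect to $\|\cdot\|_t$. With the notation of section 2, put
$$
d\mu:=|F|^2c(G)e^{-\phi}=|F|^2h(G)e^{-\Phi},\qquad\text{so that}\quad\mu(X)=A(t).
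$$

\smallskip
\emph{Step 1: we show that}
\begin{equation}\label{eq:key}
\lambda\,\mu(G>t)\leq\alpha\,\mu(X).
\end{equation}
Take $f=h(G)F$ and $g$ from Theorem \ref{th:H}. Then $\|g\|_\Phi<\infty$. From $\psi'\geq\alpha$ and $G\leq0$ we get $\psi(G)\leq\psi(0)+\alpha G$, and hence
$$
\|g\|_\phi^2\leq\|g\|^2_{\phi+\alpha G}\leq e^{\psi(0)}\|g\|_\Phi^2<\infty .
$$
So $g\in S$. As $he^{-\psi}=c$, it follows that $\langle f,g\rangle_\Phi=\langle F,g\rangle_t=0$. Therefore \eqref{eq:H} and \eqref{eq:ode} give
$$
\int_Xh(G)\,d\mu=\|f\|_\Phi^2\leq\|f-g\|_\Phi^2\leq M
=\int_X\big(h(G)+\alpha-\lambda\mathbf 1_{\{G>t\}}\big)\,d\mu .
$$
Cancelling the finite number $\int_Xh(G)\,d\mu$ leaves \eqref{eq:key}.

\smallskip
\emph{Step 2: conclusion.} For $\varepsilon>0$ we have $A(t+\varepsilon)\leq\|F\|_{t+\varepsilon}^2$. Since $c$ is Lipschitz, dominated convergence and \eqref{eq:key} yield
$$
\limsup_{\varepsilon\downarrow0}\frac{A(t+\varepsilon)-A(t)}{\varepsilon}
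\leq\lim_{\varepsilon\downarrow0}\int_X\frac{c(G-\varepsilon)-c(G)}{\varepsilon}\,|F|^2e^{-\phi}
=\lambda\,\mu(G>t)\leq\alpha A(t).
$$
Moreover $A(s)\leq A(s+\varepsilon)\leq e^{\lambda\varepsilon}A(s)$ for all $s$, because the squared norms satisfy these inequalities. As $t$ was arbitrary, $e^{-\alpha t}A(t)$ is a continuous function whose upper right derivative is everywhere $\leq0$. Hence it is non-increasing.
\end{proof}

\noindent\textbf{Remark.} \emph{The weight is found from two requirements. Orthogonality asks for $he^{-\psi}=c$, and the cancellation in Step 1 asks for $h=\psi'-\alpha$. Together they form a linear first order equation for $e^{-\psi}$, solved by \eqref{eq:def}. The same integral occurs in a calculus identity of Berndtsson \cite{B2}, used in \cite{NW} to pass from Theorem A to strong openness. Weights of this form also occur, together with a twisting factor, in \cite{GZ1}.}

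\section{Proof of the H\"ormander estimate}

We use two textbook facts. The first is the Bochner--Kodaira--Nakano inequality \cite[Chapter VII]{De}: for a smooth weight $\Psi$ on $L$ over a K\"ahler manifold, and a smooth compactly supported $L$-valued $(n,1)$-form $\beta$,
\begin{equation}\label{eq:BKN}
\langle[i\partial\dbar\Psi,\Lambda]\beta,\beta\rangle_\Psi\leq\|\dbar^*\beta\|_\Psi^2+\|\dbar\beta\|_\Psi^2 .
\end{equation}
Here $\Lambda$ is the adjoint of multiplication by the K\"ahler form, and $\dbar^*$ is the formal adjoint of $\dbar$ for the weight $\Psi$. The second is Friedrichs' lemma \cite[Chapter VIII, \S3]{De}: a compactly supported form with $\beta,\dbar\beta,\dbar^*\beta\in L^2$ is a limit of smooth compactly supported forms in the graph norm. This holds also for $C^1$ weights, since the weight enters only the zero order term of $\dbar^*$.

We also need a weak form of Demailly's regularization theorem \cite[Th\'eor\`eme 9.1]{De1}. A direct proof is given in section 5.

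\begin{lemma}\label{le:reg}
Let $\varphi$ be a psh weight on a line bundle over a K\"ahler manifold $(Y,\omega)$, and let $U\Subset Y$ be open. There are smooth weights $\varphi_\nu$ near $\overline U$ that decrease to $\varphi$ and satisfy $i\partial\dbar\varphi_\nu\geq-\varepsilon_\nu\omega$ on $U$, where the $\varepsilon_\nu\geq0$ are uniformly bounded continuous functions tending to $0$ almost everywhere.
\end{lemma}

As in \cite{De1}, the loss of positivity is absorbed by solving the $\dbar$-equation only approximately. We do this by least squares.

\begin{proof}[Proof of Theorem \ref{th:H}]
In the first three steps we fix $j$ in Definition \ref{de:qck} and an open set $U$ with $\supp\chi_j\subset U\Subset X_j$, and we work on $(U,\omega_j)$. Put
$$
\delta_j:=2\sup|\dbar\chi_j|_{\omega_j}+1/j,\qquad\rho:=\chi_j/\delta_j,
$$
so that $|\dbar\rho|_{\omega_j}\leq1/2$.

\smallskip
\emph{Step 1: the a priori inequality.} Apply Lemma \ref{le:reg} to $\phi$ and to $\phi+\lambda G$, and let $\varepsilon_\nu$ be the larger of the two error functions. Write the approximating weights as $\phi_\nu$ and $\phi_\nu+\lambda G_\nu$. Then $G_\nu$ is smooth and tends to $G$ almost everywhere. Set
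$$
\Phi_\nu:=\phi_\nu+\psi(G_\nu),\qquad f_\nu:=h(G_\nu)F,\qquad
M_\nu:=\int_U\psi''(G_\nu)|F|^2e^{-\Phi_\nu}.
$$
In this proof $\|\cdot\|_\nu$ and $\|\cdot\|_{\Phi,U}$ denote the norms on $(U,\omega_j)$ with weights $\Phi_\nu$ and $\Phi$. The norms $\|\cdot\|_\nu$ are mutually equivalent and define one space $L^2(U)$.

Since $0\leq\psi'\leq\lambda$, the function $a+\psi((b-a)/\lambda)$ increases in both $a$ and $b$. So $\Phi_\nu$ decreases to $\Phi$ almost everywhere. By \eqref{eq:bounds}, the integrands of $\|f-f_\nu\|_\nu^2$ and $M_\nu$ are at most $4\lambda|F|^2e^{-\phi}$. As $h$ is continuous and $\psi''$ is upper semicontinuous, Fatou's lemma gives
\begin{equation}\label{eq:lim}
\|f-f_\nu\|_\nu\to0,\qquad\limsup_{\nu\to\infty} M_\nu\leq M .
\end{equation}

We claim that every $(n,1)$-form $\beta$ with compact support in $U$ and $\beta,\dbar\beta,\dbar_\nu^*\beta\in L^2(U)$ satisfies
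\begin{equation}\label{eq:apriori}
|\langle f_\nu,\dbar_\nu^*\beta\rangle_\nu|^2\leq
M_\nu\big(\|\dbar_\nu^*\beta\|_\nu^2+\|\dbar\beta\|_\nu^2+\|\sqrt{\varepsilon_\nu}\,\beta\|_\nu^2\big).
\end{equation}
By Friedrichs' lemma we may assume that $\beta$ is smooth. For fixed $\nu$ and $\beta$ we may also replace $\psi$ and $h=\psi'-\alpha$ by their mollifications. Indeed, the mollifications of $\psi$ are convex with slopes in $[0,\lambda]$, they converge to $\psi$ in $C^1$, and their second derivatives are uniformly bounded with pointwise upper limit at most $\psi''$. So \eqref{eq:apriori} passes to the limit. Now $i\partial\dbar\phi_\nu+\psi'(G_\nu)\,i\partial\dbar G_\nu$ is a convex combination of $i\partial\dbar\phi_\nu$ and $i\partial\dbar(\phi_\nu+\lambda G_\nu)$, whence
$$
i\partial\dbar\Phi_\nu\geq\psi''(G_\nu)\,i\partial G_\nu\wedge\dbar G_\nu-\varepsilon_\nu\omega_j .
$$
By \eqref{eq:BKN}, the bracket in \eqref{eq:apriori} is therefore at least
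$$
\int_U\psi''(G_\nu)\,|(\dbar G_\nu\wedge\cdot\,)^*\beta|^2e^{-\Phi_\nu}.
$$
Since $\dbar f_\nu=\psi''(G_\nu)\,\dbar G_\nu\wedge F$, the Cauchy--Schwarz inequality proves the claim.

\smallskip
\emph{Step 2: least squares.} The pairs $(g,\rho\,\dbar g)$ with both entries in $L^2(U)$ form a closed subspace $\Gamma$, derivatives being taken in the sense of distributions. Let $(g_\nu,r_\nu)$ be the orthogonal projection of $(f,0)$ to $\Gamma$ for the weight $\Phi_\nu$, and put
$$
u_\nu:=f-g_\nu,\qquad m_\nu:=\|u_\nu\|_\nu^2+\|r_\nu\|_\nu^2 .
$$
The norms increase with $\nu$, so the squared distances $m_\nu$ increase to a limit $m\leq\|f\|_\Phi^2$. For $k\geq\nu$, Pythagoras' theorem gives
$$
\|g_k-g_\nu\|_\nu^2+\|r_k-r_\nu\|_\nu^2=\|u_k\|_\nu^2+\|r_k\|_\nu^2-m_\nu\leq m-m_\nu .
$$
Thus $(g_k,r_k)$ converges in $L^2(U)$ to some $(g,r)\in\Gamma$. Letting first $k$ and then $\nu$ tend to infinity, we obtain
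\begin{equation}\label{eq:m}
\|f-g\|_{\Phi,U}^2+\|\rho\,\dbar g\|_{\Phi,U}^2\leq m
\end{equation}
and $\|r-r_\nu\|_\nu\to0$. Consequently, by dominated convergence,
\begin{equation}\label{eq:err}
e_\nu:=\|\sqrt{\varepsilon_\nu}\,\rho\, r_\nu\|_\nu
\leq C\|r-r_\nu\|_\nu+\|\sqrt{\varepsilon_\nu}\,\rho\, r\|_{\Phi,U}\to0 .
\end{equation}

\smallskip
\emph{Step 3: proof that $m\leq M$.} The projection is characterized by
$$
\langle v,u_\nu\rangle_\nu=\langle\rho\,\dbar v,r_\nu\rangle_\nu\qquad\text{for all }(v,\rho\,\dbar v)\in\Gamma .
$$
The choice $v=g_\nu$ gives $m_\nu=\langle f,u_\nu\rangle_\nu$. Taking for $v$ all test sections, we see that the compactly supported form $\beta:=\rho\, r_\nu=\rho^2\dbar g_\nu$ satisfies $\dbar_\nu^*\beta=u_\nu$. Also $\dbar\beta=2\dbar\rho\wedge r_\nu$, so $\|\dbar\beta\|_\nu\leq\|r_\nu\|_\nu$. Hence \eqref{eq:apriori} gives
$$
m_\nu=\langle f-f_\nu,u_\nu\rangle_\nu+\langle f_\nu,\dbar_\nu^*\beta\rangle_\nu
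\leq\|f-f_\nu\|_\nu\sqrt{m_\nu}+\sqrt{M_\nu(m_\nu+e_\nu^2)} .
$$
By \eqref{eq:lim} and \eqref{eq:err} we get $m\leq\sqrt{Mm}$, that is, $m\leq M$.

\smallskip
\emph{Step 4: the limit $j\to\infty$.} Let $u^j$ be $f-g$ on $U$ and $0$ elsewhere. The norm of an $(n,0)$-form does not involve the K\"ahler metric, so $\|u^j\|_\Phi^2\leq M$ by \eqref{eq:m}. A subsequence converges weakly to some $u$ with $\|u\|_\Phi^2\leq M$. Since $\Phi\leq\phi+\psi(0)$ is locally bounded above, it also converges in the sense of distributions. On any open set $V\Subset X$ we have $\rho=1/\delta_j$ and $\omega\leq\omega_j\leq2\omega$ for large $j$. So \eqref{eq:m} also shows that $\dbar(f-u^j)=O(\delta_j)$ in $L^2(V)$. As $\delta_j\to0$, the section $f-u$ is holomorphic, and it satisfies \eqref{eq:H}.
\end{proof}

\section{An elementary proof of the regularization lemma}

We glue local convolutions by Demailly's formula from \cite{De2}, and compare them on overlaps as B\l ocki--Ko\l odziej do in \cite{BK}.

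\begin{proof}[Proof of Lemma \ref{le:reg}]
Choose finitely many real smooth functions $\theta_k$ with $\sum\theta_k^2=1$ near $\overline U$, each compactly supported in a chart on which the bundle is trivialized. Let $\varphi_{k,\nu}:=\varphi*\kappa_{1/\nu}$ in the $k$-th chart, where $\kappa_\eta$ is a standard radial mollifier of radius $\eta$. For large $\nu$ these are smooth psh weights near $\supp\theta_k$, and they decrease to $\varphi$.

\smallskip
\emph{Step 1: the differences $\varphi_{l,\nu}-\varphi_{k,\nu}$ on $\supp\theta_k\cap\supp\theta_l$.} Psh functions lie in $W^{1,1}_{loc}$, so these differences and their gradients tend to $0$ almost everywhere. We show that the differences are uniformly bounded.

For $x$ in a compact subset of a chart, let $N(\eta)$ be the maximum of $\varphi$ on $\overline B(x,\eta)$. It is increasing and convex in $\log\eta$. So for fixed $R>1$ we have $N(R\eta)-N(\eta)=O(1)$ as $\eta\to0$, uniformly in $x$. Let $y$ be a point where the maximum $N(\eta)$ is attained. The function $N(3\eta)-\varphi$ is non-negative and superharmonic on $B(y,2\eta)\supset B(x,\eta)$, and the mean value inequality at $y$ gives
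$$
0\leq N(3\eta)-(\varphi*\kappa_\eta)(x)\leq C\big(N(3\eta)-N(\eta)\big).
$$
Thus $(\varphi*\kappa_\eta)(x)=N(\eta)+O(1)$. A change of chart distorts radii by a bounded factor, and a change of trivialization adds a smooth function to $\varphi$. The uniform bound follows.

\smallskip
\emph{Step 2: gluing.} The weights $\varphi_\nu:=\log\sum_k\theta_k^2e^{\varphi_{k,\nu}}$ are smooth near $\overline U$ and decrease to $\varphi$. Put $a_k:=\varphi_{k,\nu}-\varphi_\nu$, so that
$$
e^{-a_k}=\sum_l\theta_l^2e^{\varphi_{l,\nu}-\varphi_{k,\nu}}.
$$
By Step 1, on $U\cap\supp\theta_k$ the functions $a_k$ are bounded uniformly in $\nu$, and $a_k\to0$, $da_k\to0$ almost everywhere. Apply $i\partial\dbar$ to the identity $\sum\theta_k^2e^{a_k}=1$ and use $i\partial\dbar a_k\geq-i\partial\dbar\varphi_\nu$. With $\gamma_k:=\theta_k\partial a_k+2\partial\theta_k$, this gives
$$
i\partial\dbar\varphi_\nu\geq E_\nu:=\sum_ke^{a_k}\big(i\gamma_k\wedge\overline{\gamma_k}-4i\partial\theta_k\wedge\dbar\theta_k+i\partial\dbar(\theta_k^2)\big).
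$$
Since $i\gamma_k\wedge\overline{\gamma_k}\geq0$, the forms $E_\nu$ are uniformly bounded below on $U$. They tend to $\sum i\partial\dbar(\theta_k^2)=0$ almost everywhere. So we may take for $\varepsilon_\nu$ the negative part of the least eigenvalue of $E_\nu$ with respect to $\omega$.
\end{proof}

\end{document}
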